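\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Monodromy symmetries and uniruled divisors]{Monodromy symmetries and uniruled divisors on varieties of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof that, on a variety of generalized Kummer type, some multiple of any ample class is represented by a sum of uniruled divisors, and shows that the multiple cannot be omitted. The only rational curves fed into the argument are the fibres of the Hilbert--Chow morphism. We also reprove the Mongardi--Pacienza characterization of polarized parallel transport, with $\SL_4(\Z)$ and two reflections supplying all the monodromy operators.
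\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the two theorems of Mongardi and Pacienza \cite{MP} on varieties of $K_n(A)$-type, that is, on projective irreducible holomorphic symplectic manifolds deformation equivalent to a generalized Kummer variety of dimension $2n\geq4$. The first one concerns their lattice-theoretic invariant $f_X$, whose definition is recalled in Section~\ref{sec:par}.

\begin{thm}\label{thm:par}
For $i=1,2$, let $H_i$ be a primitive ample line bundle on a variety $X_i$ of $K_n(A)$-type, and assume that $H_1$ and $H_2$ have equal Beauville--Bogomolov squares. A polarized parallel transport operator from $(X_1,H_1)$ to $(X_2,H_2)$ exists exactly when $f_{X_1}(c_1(H_1))=f_{X_2}(c_1(H_2))$.
\end{thm}

The second one is the existence of uniruled divisors, with no restriction on the polarization.

\begin{thm}\label{thm:ex}
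Let $H$ be an ample line bundle on a variety $X$ of $K_n(A)$-type. For some $m>0$, the system $|mH|$ has a member all of whose components are uniruled.
\end{thm}

The integer $m$ is absent from the wording of \cite[Theorem 1.2]{MP}, but it appears in the later formulations \cite{MPcorr,MPreg}. It has to be there: Proposition~\ref{prop:m} shows that the statement with $m=1$ is false for every $n\geq2$. The applications to $0$-cycles in \cite{CMP} do not depend on $m$.

We prove Theorem~\ref{thm:ex} by a symmetry argument. Specialize $(X,H)$ so that its rational Picard group is spanned by $h=c_1(H)$ and a class $u\perp h$, chosen so that some monodromy operator fixes $h$ and changes the sign of $u$. Among the rational curves which rule a divisor, take one of least degree, of class $ah+bu$. By symmetry there is another one, of class $ah-bu$. Their union has class $2ah$, and it deforms along with $h$. Hence it is enough that the special variety contain one uniruled divisor, \emph{of any class}. Starting from the Hilbert--Chow divisor, two applications of this remark reach every polarization.

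Let us compare with earlier work. The examples in \cite{MP} come from Severi varieties and Brill--Noether theory on abelian surfaces \cite{KLM}. After the correction \cite{MPcorr}, they cover all but finitely many components of the moduli spaces. Theorem~\ref{thm:ex} was obtained in general in \cite[Theorem 1.5]{MPreg}, by attaching one of those curves to a given ruling curve, following the regeneration method of \cite{CGL}. That proof is the closest to ours. What is new here is that monodromy provides the second curve, so that the construction of the examples, the computation of their classes and the matching with polarization types all disappear. The idea of deforming a union of two rational curves is due to Bogomolov and Mumford \cite{MM}. Lemmas~\ref{lem:ruling} and~\ref{lem:glue} are versions of results in \cite{AV,CMP,Ber}, and we include their proofs.

Theorem~\ref{thm:par} is known to follow quickly from Eichler's criterion \cite[Lemma 3.5]{GHS} and the determination of the monodromy group \cite{MaKum,Mo}, which rests on Fourier--Mukai transforms; see for instance \cite{So}. Here we construct the necessary operators directly on the generalized Kummer variety of a product of elliptic curves. Related constructions for O'Grady's manifolds are in \cite{MR,On}. From \cite{MaKum,Mo} we keep only the fact that makes $f_X$ well defined (Theorem~\ref{thm:pm}), and the proof of Theorem~\ref{thm:ex} does not use it. As in all the proofs just mentioned, the global Torelli theorem is taken for granted.

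\section{Preliminaries}\label{sec:prel}

Put $N=n+1$. For a two-dimensional complex torus $A$, let $K_n(A)\subset A^{[N]}$ be the fibre of the sum map over $0$. The non-reduced subschemes form a prime uniruled divisor $\Delta\subset K_n(A)$. With its Beauville--Bogomolov form \cite{Be}, $H^2(K_n(A),\Z)$ is the orthogonal sum
\[
\Lambda=\textstyle\bigwedge^2\Z^4\oplus\Z\delta,\qquad 2\delta=[\Delta],\qquad \delta^2=-2N,
\]
where $\Z^4=H^1(A,\Z)$. Its dual, in which we take the classes of curves, is
\[
\Lambda^\vee=\textstyle\bigwedge^2\Z^4\oplus\Z r,\qquad r=\delta/2N.
\]
An oriented basis $a_1,\dots,a_4$ of $\Z^4$ gives standard bases
\[
e_1=a_1\wedge a_2,\quad e_1'=a_3\wedge a_4\qquad\text{and}\qquad e_2=a_1\wedge a_3,\quad e_2'=a_4\wedge a_2
\]
of two orthogonal hyperbolic planes. By the normal form of integral alternating forms, every primitive $x\in\bigwedge^2\Z^4$ is $\SL_4(\Z)$-equivalent to $e_1+\frac{x^2}{2}e_1'$.

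We write $\rho_w$ for the reflection in a vector $w$. For primitive $h\in\Lambda$, let $\dv(h)$ be the positive generator of $(h,\Lambda)$. Then $h^*=h/\dv(h)$ is primitive in $\Lambda^\vee$ and has order $\dv(h)$ in $\Lambda^\vee/\Lambda$. If $\sigma$ is the symplectic form of $X$, there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:BB}
\int_X\alpha\,\alpha'\,(\sigma\bar\sigma)^{n-1}=\kappa\,(\alpha,\alpha')\qquad\text{for }\alpha,\alpha'\in H^{1,1}(X).
\end{equation}

Let $\M$ be the connected component containing $K_n(A)$ of the moduli space of $\Lambda$-marked manifolds. We omit markings from the notation. The monodromy group $\Gamma\subset O(\Lambda)$ consists of the changes of marking which preserve $\M$.

\begin{rmk}\label{rmk:tori}
A period orthogonal to $\delta$ is spanned by a decomposable form $\sigma\in\bigwedge^2\mathbb C^4$ with $\sigma\wedge\bar\sigma>0$. It amounts to a complex structure on the oriented real torus underlying $A$. These periods form a connected manifold. So each of them is the period of a point $K_n(T)\in\M$, with $T$ a torus, and $\SL_4(\Z)$ acts on $\Lambda$ through $\Gamma$.
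\end{rmk}

For primitive $h\in\Lambda$ with $h^2>0$, let $\M_h\subset\M$ be the locus where $h$ is ample, and let $\Gamma_h\subset\Gamma$ be the stabilizer of $h$. The next two theorems hold for every deformation type.

\begin{thm}[Huybrechts, Verbitsky, Markman; see \cite{Hu} and {\cite[Theorems 1.10, 2.2 and \S\S7--8]{MaSur}}]\label{thm:tor}
\leavevmode
\begin{itemize}
\item[(i)] Two points of $\M$ with the same period are bimeromorphic manifolds.
\item[(ii)] If $\Pic(X)=\Z h$ with $h^2>0$, then $h$ or $-h$ is ample.
\item[(iii)] The period map embeds $\M_h$ in a connected component $\Omega_h$ of the domain of periods orthogonal to $h$. Its image is the preimage of a non-empty Zariski open subset of the quasi-projective variety $\Omega_h/\Gamma_h$. In particular $\M_h$ is a connected manifold.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{MaPex}}]\label{thm:refl}
If $X\in\M$ is projective and $D\subset X$ is a prime divisor of negative square, then $\rho_{[D]}$ is integral and belongs to $\Gamma$.
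\end{thm}

The following fact is used only to see that $f_X$ does not depend on a marking.

\begin{thm}[see {\cite[Theorem 2.3]{Mo}}]\label{thm:pm}
Every element of $\Gamma$ acts on $\Lambda^\vee/\Lambda$ by $\pm1$.
\end{thm}

\begin{rmk}\label{rmk:NL}
For primitive $u\in h^\perp$ with $u^2<0$, let $\M_{h,u}\subset\M_h$ be the locus where $u$ has type $(1,1)$. The hypersurface $\Omega_h\cap u^\perp$ is the connected manifold of positive planes in $\langle h,u\rangle^\perp_\R$. Different values of $u^2$ give different irreducible hypersurfaces in $\Omega_h/\Gamma_h$, and a non-empty Zariski open set misses only finitely many of them. Hence, for fixed $h$ and $u^2\ll0$, the locus $\M_{h,u}$ is the complement of a proper closed analytic subset of $\Omega_h\cap u^\perp$. It is then a non-empty connected manifold.
\end{rmk}

Finally, let $\mathcal X\to\Def(X)$ be the Kuranishi family of $X\in\M$ and let $0\neq\gamma\in\Lambda^\vee$. The genus zero stable maps of class $\gamma$ to the fibres form a complex orbispace \cite[Proposition 1.2]{Si}. It is proper over $\Def(X)$ by Gromov compactness \cite[Theorem 1.1]{IS}, as the fibres carry continuously varying K\"ahler forms; compare \cite{CRW}. So the images of these maps fill a closed analytic subset $\mathcal Y_\gamma\subset\mathcal X$. It contains no fibre, since the fibres are not uniruled. By semicontinuity and properness,
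\[
S_\gamma=\{X\in\M:\ \dim(\mathcal Y_\gamma\cap X)=2n-1\}
\]
is a closed analytic subset of $\M$. Clearly $gS_\gamma=S_{g\gamma}$ for $g\in\Gamma$.

\section{Polarized parallel transport operators}\label{sec:par}

In this section we produce some monodromy operators, find their orbits, and deduce Theorem~\ref{thm:par}. We first fix the meaning of its terms.

\begin{defn}
A \emph{polarized parallel transport operator} from $(X_1,H_1)$ to $(X_2,H_2)$ is the map on $H^2(-,\Z)$ induced by a path joining them in the base of a smooth proper family of polarized irreducible holomorphic symplectic varieties. As in \cite[Definition 1.1]{MaSur}, the base may be reducible.
\end{defn}

\begin{defn}[\cite{MP}]
Realize $\Lambda$ as $v^\perp$, for a primitive vector $v$ in the unimodular Mukai lattice $\widetilde\Lambda=H^{2*}(A,\Z)$. Let $G_v$ be the group of isometries of $\widetilde\Lambda$ of determinant one which fix $v$ and preserve the orientation of the positive $3$-spaces of $v^\perp_\R$. For primitive $h\in\Lambda$, let $T(h)\subset\widetilde\Lambda$ be the saturation of $\langle v,h\rangle$, and let $f(h)$ be its $G_v$-orbit. The function $f_X$ is the composition of $f$ with a marking that puts $X$ in $\M$.
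\end{defn}

In \cite{MP} the identification $\Lambda=v^\perp$ comes from Mukai's isometry for a moduli space on an abelian surface, the basic case being $v=(1,0,-N)$. What follows applies to any such identification.

\begin{lem}\label{lem:t}
For every primitive isotropic $e\in\bigwedge^2\Z^4$, the isometry $t_e=\rho_\delta\,\rho_{\delta-Ne}$ belongs to $\Gamma$. For $x\in\bigwedge^2\Z^4$ and $c\in\Z$,
\begin{equation}\label{eq:t}
t_e(x+cr)=x+(c+Nk)e+(c+2Nk)r,\qquad\text{where }k=(x,e).
\end{equation}
\end{lem}

\begin{proof}
The formula follows from $\rho_w(z)=z+\frac1N(z,w)w$, valid when $w^2=-2N$. Theorem~\ref{thm:refl} applied to $\Delta$ gives $\rho_\delta\in\Gamma$, so it remains to find a prime divisor of class $Ne-\delta$.

Up to $\SL_4(\Z)$, we may assume that $A=E\times E'$ is a product of elliptic curves and that $e$ is the class of a fibre of $A\to E'$. This projection induces a morphism $K_n(A)\to|N\cdot0_{E'}|=\PP^n$, under which a hyperplane pulls back to $e$. The non-reduced divisors form a hypersurface in $\PP^n$, of degree $2N$ by the Hurwitz formula. Its preimage is $\Delta\cup D$, where $D$ is the closure of the set of reduced subschemes with two points in one fibre. The divisor $D$ is prime, being dominated by $E\times A^{N-2}$.

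Let $(s,t)$ be the difference of the two points concerned, in local coordinates on $E\times E'$. The pulled-back hypersurface has equation $t^2=0$. At a general point of $D$, the function $t$ is a local equation of $D$. At a general point of $\Delta$, the functions $s/t$ and $t^2$ are part of a coordinate system, and $t^2$ is a local equation of $\Delta$. Thus $2Ne=[\Delta]+2[D]$, that is, $[D]=Ne-\delta$.
\end{proof}

Let $G\subset\Gamma$ be the group generated by $\SL_4(\Z)$ and the $t_e$. Here is the case of Eichler's criterion that we need.

\begin{lem}\label{lem:orbit}
Two primitive vectors of $\Lambda^\vee$ which have the same square and are congruent modulo $\Lambda$ lie in the same $G$-orbit.
\end{lem}

\begin{proof}
Two moves are available on a primitive vector $x+cr$. First, bring $x$ into $\langle e_1,e_1'\rangle$ and apply $t_{e_2}$. This keeps $c$ and replaces $x$ by $x+ce_2$, which is primitive. Second, if $x$ is primitive, bring it to $e_1+\frac{x^2}2e_1'$ and apply $t_{\pm e_1'}$. This replaces $c$ by $c\pm2N$.

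Alternating these moves, we bring the two vectors to $x+cr$ and $x'+cr$, with the same $c$ and with $x,x'$ primitive. Then $x^2=x'^2$, so $x$ and $x'$ are $\SL_4(\Z)$-equivalent.
\end{proof}

\begin{lem}\label{lem:f}
For primitive $h_1,h_2\in\Lambda$ of the same square, the following are equivalent:
\[
\textup{(a)}\ f(h_1)=f(h_2);\qquad \textup{(b)}\ h_2^*\equiv\pm h_1^*\bmod\Lambda;\qquad \textup{(c)}\ h_2\in\Gamma h_1.
\]
In particular $f_X$ is independent of the marking.
\end{lem}

\begin{proof}
As $T(h)\cap v^\perp=\Z h$, condition (a) says that $h_2\in\pm G_vh_1$. The orthogonal projection $\widetilde\Lambda\to\Lambda^\vee$ is onto, so an isometry of $\Lambda$ extends to an isometry of $\widetilde\Lambda$ fixing $v$ if and only if it is trivial on $\Lambda^\vee/\Lambda$. This gives (a)$\Rightarrow$(b). It also gives $G\subset G_v$, because the generators of $G$ are trivial on $\Lambda^\vee/\Lambda$ and lie in the identity component of $O(\Lambda_\R)$.

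Assume (b). Comparing orders gives $\dv(h_1)=\dv(h_2)$, so $h_1^*$ and $h_2^*$ have the same square. If the sign is $+$, Lemma~\ref{lem:orbit} gives $h_2\in Gh_1$. If it is $-$, the same lemma puts $h_2$ in the $G$-orbit of $-h_1$ and also in that of $\rho_\delta h_1$. In both cases (a) and (c) follow. Finally, (c)$\Rightarrow$(b) is Theorem~\ref{thm:pm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
By Lemma~\ref{lem:f}, the invariants agree if and only if $X_1$ and $X_2$ have markings in $\M$ which send $c_1(H_1)$ and $c_1(H_2)$ to the same vector $h$. A polarized parallel transport operator provides such markings. Conversely, given the markings, join $X_1$ to $X_2$ by a path in the connected manifold $\M_h$. Cover the path by finitely many local universal polarized families, and glue consecutive ones along a common fibre.
\end{proof}

\section{Application to uniruled divisors}

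We now turn to Theorem~\ref{thm:ex}. From Section~\ref{sec:par} we need only Lemma~\ref{lem:orbit}.

\subsection{Gluing two rulings}

Let $X\in\M$ be projective. A \emph{ruling} of a prime divisor $D\subset X$ is an irreducible component $M$ of the space of irreducible rational curves on $X$ whose members sweep out a dense subset of $D$. Curves are identified with their normalization maps. The \emph{class} of the ruling is the class of its members.

Suppose that every point of $D$ lies on a curve from a given set of rational curves. Then $D$ has a ruling containing one of these curves. Indeed, they lie in countably many components, so one of these components sweeps out a set whose closure contains $D$. This closure is irreducible and is not $X$, hence it equals $D$.

Given a ruling, choose a smooth projective model $p\colon\mathcal C\to\overline M$ of its universal curve, with evaluation morphism $\ev\colon\mathcal C\to X$. The general fibre of $p$ is $\PP^1$, so holomorphic forms descend, and
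\begin{equation}\label{eq:tau}
\ev^*\sigma=p^*\tau
\end{equation}
for a holomorphic $2$-form $\tau$ on $\overline M$.

\begin{lem}\label{lem:ruling}
A uniruled prime divisor $D$ has a unique ruling. This ruling has dimension $2n-2$, and $[D]$ is a positive multiple of its class $\gamma$.
\end{lem}

\begin{proof}
On the smooth locus of $D$, the kernel of $\sigma|_D$ is a line field. By \eqref{eq:tau} and generic smoothness, the members of any ruling are tangent to it. So the only member through a general point of $D$ is the closure of the leaf through that point. This proves uniqueness and shows that $\ev\colon\mathcal C\to D$ is birational, whence $\dim M=2n-2$. For $\alpha\in H^{1,1}(X)$, \eqref{eq:BB} and \eqref{eq:tau} give
\[
\kappa\,(\alpha,[D])=\int_D\alpha\,(\sigma\bar\sigma)^{n-1}=(\alpha,\gamma)\int_{\overline M}(\tau\bar\tau)^{n-1}.
\]
So $[D]$ is a multiple of $\gamma$, and taking $\alpha$ ample shows that the factor is positive.
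\end{proof}

Call a primitive class $h$ of positive square \emph{good} if $\M_h\subset S_\gamma$ for some $\gamma$.

\begin{lem}\label{lem:glue}
Suppose that some $X\in\M_h$ has rulings $M_1,M_2$, possibly equal, whose classes satisfy $(\gamma_1,\gamma_2)>0$ and $\gamma_1+\gamma_2\in\Q h$. Then $h$ is good.
\end{lem}

\begin{proof}
We first find an irreducible component $V$ of the space of stable maps to $X$ which has dimension $2n-2$, sweeps out a divisor, and has class $\gamma\in\Q h$. Let $D_i$ be the divisor ruled by $M_i$. If $D_1=D_2$, then $M_1=M_2$ and we take its closure.

Suppose $D_1\neq D_2$. We have $([D_1],[D_2])>0$ by Lemma~\ref{lem:ruling}. By \eqref{eq:BB}, the form $\sigma^{n-1}$ is therefore non-zero on some component $Z$ of $D_1\cap D_2$. Let $F$ be an irreducible component of $\mathcal C_1\times_X\mathcal C_2$ mapping onto $Z$. Since $\dim\ev_i^{-1}(Z)\leq2n-2=\dim Z$, the map $F\to Z$ is generically finite. So $\dim F=2n-2$, and $\sigma^{n-1}$ pulls back to a non-zero form of top degree on $F$. By \eqref{eq:tau} this form is also a pull-back from $\overline M_i$, so both maps $F\to\overline M_i$ are dominant. A general point of $F$ thus defines a stable map of class $\gamma=\gamma_1+\gamma_2$, made of general members of $M_1$ and $M_2$ joined at one node.

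Let $V$ be a component of the space of stable maps containing this family. The locus swept out by $V$ contains $D_1\cup D_2$ and is not $X$, so it is reducible. Hence the general member of $V$ has reducible domain. Near the map given by a general point of $F$, the members of $V$ therefore keep their node, and their two components stay in $M_1$ and $M_2$. So they are parametrized by nearby points of $\mathcal C_1\times_X\mathcal C_2$, that is, of $F$. This gives $\dim V=2n-2$.

We now deform $V$, using the dimension count of \cite{Ran} and \cite[Proposition 3.1]{CMP}. Let $\varphi\in V$ be general. Let $\mathcal V$ be an irreducible component of the germ at $\varphi$ of the space of stable maps to the total space $\mathcal X$ of the Kuranishi family. It lies over the smooth hypersurface $B\subset\Def(X)$ where $\gamma$, or equivalently $h$, has type $(1,1)$. By Riemann--Roch,
\[
\dim\mathcal V\geq\dim\mathcal X-3=\dim B+2n-2.
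\]
The central fibre of $\mathcal V\to B$ is contained in $V$. So this map is open, with fibres of dimension $2n-2$. As $V$ sweeps out $D_1$, the evaluation map of its universal curve is finite near a general point of the first component of $\varphi$. The same then holds for the universal curve over $\mathcal V$, so the nearby fibres of $\mathcal V\to B$ sweep out sets of dimension $2n-1$. Thus the closed analytic set $S_\gamma$ contains a neighbourhood of $X$ in the connected manifold $\M_h$, hence all of it.
\end{proof}

\subsection{Exchanging two rulings by monodromy}

The next statement replaces the construction of examples.

\begin{prop}\label{prop:sym}
Let $h$ and $u$ be as in Remark~\ref{rmk:NL}, with $\M_{h,u}$ non-empty and connected. Assume that
\begin{itemize}
\item[(i)] some $g\in\Gamma$ satisfies $gh=h$ and $gu=-u$;
\item[(ii)] every $X\in\M_{h,u}$ contains a uniruled divisor.
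\end{itemize}
Then $h$ is good.
\end{prop}

\begin{proof}
Let $\Sigma=\{\gamma:\M_{h,u}\subset S_\gamma\}$. Since $g$ preserves $\M_{h,u}$, it preserves $\Sigma$. By Baire's theorem we can choose $X\in\M_{h,u}$ which lies in $S_\gamma$ only for $\gamma\in\Sigma$, and which has $\Pic(X)_\Q=\langle h,u\rangle_\Q$. The class of any ruling on $X$ then belongs to $\Sigma$. In particular $\Sigma\neq\emptyset$, by (ii).

Let $\gamma\in\Sigma$ minimize the positive integer $(\gamma,h)$. We claim that $\gamma$ is the class of a ruling on $X$. Some prime divisor is covered by components of stable maps of class $\gamma$. So it has a ruling of a class $\gamma'$ such that $\gamma-\gamma'$ is effective or zero. As $\gamma'\in\Sigma$ and $h$ is ample, minimality forces $\gamma'=\gamma$.

The class $g\gamma\in\Sigma$ has the same degree, so it too is the class of a ruling on $X$. Write $\gamma=ah+bu$, with $a>0$. Then
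\[
\gamma+g\gamma=2ah,\qquad(\gamma,g\gamma)=a^2h^2-b^2u^2>0,
\]
and Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

Below, $k$ is an integer large enough for Remark~\ref{rmk:NL} to apply.

\smallskip
\noindent\emph{Step 1: the class $h_0=e_1+e_1'$ is good.} Take
\[
u=\delta+Nk(e_1-e_1').
\]
Let $g$ be the composition of $\rho_\delta$ with the even permutation $a_1\leftrightarrow a_3$, $a_2\leftrightarrow a_4$. It exchanges $e_1$ and $e_1'$, so $gh_0=h_0$ and $gu=-u$. On any $X\in\M_{h_0,u}$, the class
\[
u+Nkh_0=2N(r+ke_1)
\]
has type $(1,1)$, and it lies in $\Gamma\delta$ by Lemma~\ref{lem:orbit}. By Remark~\ref{rmk:tori} and Theorem~\ref{thm:tor}(i), $X$ is bimeromorphic to some $K_n(T)$. Such a map is an isomorphism in codimension one, so $\Delta$ gives a uniruled divisor on $X$. Now apply Proposition~\ref{prop:sym}.

\smallskip
\noindent\emph{Step 2: every primitive $h$ of square $2d>0$ is good.} Goodness is $\Gamma$-invariant, so using $\SL_4(\Z)$ we may assume $h\in\langle e_1,e_1',\delta\rangle$. Take
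\[
u=e_2+(1-k^2d)e_2',\qquad g=\operatorname{diag}(1,1,-1,-1)\in\SL_4(\Z).
\]
Then $gh=h$ and $gu=-u$. The class $w=kh+u$ satisfies $w^2=2$ and $(w,e_2')=1$. By Lemma~\ref{lem:orbit}, both $w$ and $-w$ lie in $\Gamma h_0$. So Step~1 shows that $\M_w\cup\M_{-w}$ is contained in a closed set $S_\gamma\cup S_{\gamma'}$.

Any $X\in\M_{h,u}$ is a limit of manifolds with Picard group $\Z w$, and these belong to $\M_w\cup\M_{-w}$ by Theorem~\ref{thm:tor}(ii). Hence $X\in S_\gamma\cup S_{\gamma'}$, so $X$ contains a uniruled divisor. Apply Proposition~\ref{prop:sym} again.

\smallskip
\noindent\emph{Step 3: conclusion.} We may assume that $h=c_1(H)$ is primitive. Choose $\gamma$ with $\M_h\subset S_\gamma$, and let $\mathcal X_B\to B$ be the universal family over a small ball $B\subset\M_h$ around $X$. The set $\mathcal Y_\gamma$ has codimension one in every fibre, so it contains a prime divisor $\mathcal D$ of $\mathcal X_B$. As $\mathcal D$ contains no fibre, it cuts out on the fibres effective divisors of a constant non-zero class. This class is $mh$ for some $m>0$, because the very general fibre has Picard group $\Z h$. Thus $\mathcal D|_X\in|mH|$. Its components lie in $\mathcal Y_\gamma$, so they are uniruled.\qed

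\subsection{An example}

We end by showing that Theorem~\ref{thm:ex} cannot be stated with $m=1$.

\begin{prop}\label{prop:m}
For every $n\geq2$ there is a polarized variety $(X,H)$ of $K_n(A)$-type such that no member of $|H|$ has a uniruled component.
\end{prop}

\begin{proof}
Let $A$ be an abelian surface with $\NS(A)=\Z L$, where $L$ is a principal polarization. On $X_0=K_n(A)$, the class $L$ is the pull-back of an ample class by the Hilbert--Chow morphism. So it is nef and big, and every prime divisor other than $\Delta$ has class $xL-y\delta$ with $x>0$. A member of $|L|$ is therefore of the form $P+j\Delta$, with $P$ prime of class $L-2j\delta$. If $j>0$, this primitive class has divisibility one and square $2-8Nj^2<-2$. Its reflection is then not integral, contrary to Theorem~\ref{thm:refl}. So all members of $|L|$ are prime.

Suppose one of them is uniruled. By Lemma~\ref{lem:ruling}, the class of its ruling is orthogonal to $\delta$, so a general curve of the ruling misses $\Delta$. But $X_0\setminus\Delta$ has a finite \'etale cover which is an open subset of the abelian variety $A^n$. Hence it contains no complete rational curve, a contradiction.

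Now let $(X_b,L_b)_{b\in B}$ be the local universal deformation of $(X_0,L)$. By Kawamata--Viehweg vanishing on $X_0$, the systems $|L_b|$ form a projective bundle over $B$. For each $\gamma$, the divisors meeting $\mathcal Y_\gamma$ in dimension $2n-1$ form a closed analytic subset of this bundle. Its image in $B$ is closed analytic and, by the above, misses $0$. A very general $b$ avoids all these images and has $\Pic(X_b)=\Z L_b$, with $L_b$ ample. The pair $(X_b,L_b)$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} E. Amerik, M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), no.~23.

\bibitem{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{Ber} V. Bertini, \emph{Rational curves on O'Grady's tenfolds}, arXiv:2101.01029.

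\bibitem{CMP} F. Charles, G. Mongardi, G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to zero-cycles}, arXiv:1907.10970.

\bibitem{CRW} J. Chen, S. Rao, K. Wang, \emph{Matsumura's extension problem for pluricanonical forms in K\"ahler families I: the smooth and essentially Moishezon cases}, arXiv:2609.40040.

\bibitem{CGL} X. Chen, F. Gounelas, C. Liedtke, \emph{Curves on K3 surfaces}, arXiv:1907.01207.

\bibitem{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. 146 (2010), 404--434.

\bibitem{Hu} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113; erratum, ibid. 152 (2003), 209--212.

\bibitem{IS} S. Ivashkovich, V. Shevchishin, \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Int. Math. Res. Not. (2000), no.~22.

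\bibitem{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019).

\bibitem{MaSur} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem{MaPex} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013), 345--403.

\bibitem{MaKum} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, arXiv:1805.11574.

\bibitem{Mo} G. Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. 3 (2016), 385--391.

\bibitem{MP} G. Mongardi, G. Pacienza, \emph{Polarized parallel transport and uniruled divisors on deformations of generalized Kummer varieties}, arXiv:1605.02302.

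\bibitem{MPcorr} G. Mongardi, G. Pacienza, \emph{Corrigendum and addendum to ``Polarized parallel transport and uniruled divisors on generalized Kummer varieties''}, Int. Math. Res. Not. (2021), no.~18, 14398--14404.

\bibitem{MPreg} G. Mongardi, G. Pacienza, \emph{Regenerations and applications}, arXiv:2310.18248.

\bibitem{MR} G. Mongardi, A. Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, arXiv:1909.07173.

\bibitem{MM} S. Mori, S. Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Lecture Notes in Math. 1016 (1983), 334--353.

\bibitem{On} C. Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, arXiv:2002.04129.

\bibitem{Ran} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995), 309--328.

\bibitem{Si} B. Siebert, \emph{Algebraic and symplectic Gromov--Witten invariants coincide}, Ann. Inst. Fourier 49 (1999), 1743--1795.

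\bibitem{So} J. Song, \emph{On the image of the period map for polarized hyperk\"ahler manifolds}, arXiv:2101.04791.

\end{thebibliography}

\end{document}
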